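\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\St}{\widetilde\Sigma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}
\title[Castelnuovo curves and Halphen's problem]
{Line bundles on Castelnuovo curves and Halphen's problem in $\pp^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14H50, 14H51, 14N05}

\begin{abstract}
We compute the maximal arithmetic genus of an integral non-degenerate curve
of degree $d\gg s$ in $\pp^r$ lying on no surface of degree less than $s$.
For $r\le6$ it equals the bound of Chiantini, Ciliberto and Di Gennaro. For
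every $r\ge7$ that bound, which was believed to be sharp, can exceed the
true maximum by an arbitrarily large amount.
\end{abstract}


\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the maximal arithmetic genus $G(r,d,s)$ of an
integral non-degenerate curve $C\subset\pp^r$ of degree $d$ which lies on no
surface of degree less than $s$. For $s=r-1$ the last condition is empty and
the answer is Castelnuovo's. For $r=3$ and $d>s(s-1)$ it was announced by
Halphen and proved by Gruson and Peskine \cite{GP}. In higher dimension, and
for $d\gg s$, Eisenbud and Harris \cite{EH} gave a bound when $s\le 2r-2$,
and Chiantini, Ciliberto and Di Gennaro \cite{CCD1} gave a bound
$G_0(r,d,s)$ for every $s$. The curves attaining it have been classified in
$\pp^4$ and in $\pp^5$ (see \cite{CC1}, \cite{F}).

In \cite{CCD1} the bound $G_0$ is asserted to be sharp for every $r$, and
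the later literature takes it as the value of $G$ (see e.g.\ \cite{F},
\cite{D}, \cite{DF}). The inequality $G\le G_0$ is correct, but we shall see
that equality can fail as soon as $r\ge7$. For instance, if $r=7$, $s=12$ and
$d\equiv5\pmod{12}$, a curve of genus $G_0$ would produce a line bundle of
degree $5$ with three sections on an integral canonical curve of genus $7$,
and no such line bundle exists.

Our purpose is to find the true value of $G(r,d,s)$, for all $r$ and $s$ and
for $d$ above an explicit threshold. We prove that $G=G_0-\ell$, where $\ell$
is an explicit integer depending on $r$, on $s$ and on the class of $d$
modulo $s$ (Theorem \ref{main}). It is always zero for $r\le6$, while for
each $r\ge7$ it can be as large as $\frac{s-2}{r-2}-1$. As in \cite{CCD1}
singular curves are allowed, and the extremal curves that we construct are
singular.

Section 1 contains the notation and the results which we quote. In Section 2
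we translate the problem into the search for the most special line bundles of
given degree on the Castelnuovo curves of degree $s$ in $\pp^{r-1}$. This
step follows \cite{D} and \cite{DF}. Then we estimate the dimensions of the
twists of such a bundle one degree at a time, in both directions, as is done
for space curves in \cite{CC2} and \cite[\S\S3--4]{CCG}. This gives back
$G_0$, and it shows that a bundle which comes close to the bound has a twist
of minimal growth.

In Section 3 we define $\ell$ and we construct the line bundles which reach
the corrected bound. Both smooth scrolls and cones are needed, and in one case
the Veronese surface.

Section 4 contains the main step. We show that the twist of minimal growth is
composed with the ruling of a scroll (Proposition \ref{ruling}). After this,
the possible line bundles are limited by the number of points of the curve on
the directrix if the scroll is smooth, and by local freeness at the vertex if
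it is a cone.

In Section 5 we put these results together, we list the cases in which $G_0$
is attained and we give some examples.

\section{Notation and known results}\label{prel}

In this section we introduce the integers which enter our formulas and we
recall what we need about Castelnuovo curves and scrolls.

The ground field is $\CC$. Curves and surfaces are integral and projective,
and genus means arithmetic genus. We write $h_Z$ for the Hilbert function of
a scheme $Z$, and $a_+:=\max\{a,0\}$.

We fix $r\ge3$ and $s\ge r$, and we put $n:=r-2$. We define $w,v,u,\pi$ by
$$
s-1=wn+v,\quad 0\le v\le n-1,\qquad u:=n-1-v,\qquad \pi:=\binom w2n+wv .
$$
Thus $s=(w+1)n-u$, and $\pi\ge1$ is Castelnuovo's bound for curves of degree
$s$ in $\pp^{n+1}$. We always assume that
\begin{equation}\label{range}
d>\max\Big\{\frac{2(s+1)}n\prod_{i=1}^n\big((n+1)!\,(s+1)\big)^{1/i},\
\frac{6(s+1)^4}n\Big\},
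\end{equation}
and we write $d-1=ms+\epsilon$ with $0\le\epsilon\le s-1$. Finally we define
$k$ and $\delta$ by
$$
\begin{array}{rll}
\epsilon=kw+\delta,& 0\le\delta\le w-1,&\text{ if }\ \epsilon<w(u+1),\\[2pt]
\epsilon+u+1=k(w+1)+\delta,& 0\le\delta\le w,&\text{ if }\ \epsilon\ge w(u+1).
\end{array}
$$
In the first case $k\le u$, and in the second $u+1\le k\le n$. We set
\begin{equation}\label{sigma0}
\sigma_0:=\sum_{j=1}^w\big(\epsilon-kj-\min\{j,\delta\}\big)
=k\binom w2+\binom\delta2+w(k-u-1)_+ .
\end{equation}
In this notation the bound of \cite{CCD1} is
$$
G_0(r,d,s):=\binom m2s+m(\epsilon+\pi)+\sigma_0 .
$$

We shall use the following estimate (\cite{D}, Corollary and Remark (iii)).
Its proof depends on the upper bounds of \cite{CCD1}, and not on their
sharpness.

\begin{thm}\label{coarse}
Let $p\ge0$ and let $C\subset\pp^r$ be a non-degenerate curve whose degree
$d$ satisfies \eqref{range}. Assume that $C$ lies on no surface of degree
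$<s$, and on no surface of degree $s$ and sectional genus $>p$. Then
$$
p_a(C)\le\frac{d^2}{2s}+\frac d{2s}(2p-2-s)+\frac{s^3}n .
$$
\end{thm}

A \emph{Castelnuovo curve} will always be a non-degenerate curve
$\Sigma\subset\pp^{n+1}$ of degree $s$ and genus $\pi$, possibly singular.
Such a curve is arithmetically Cohen--Macaulay (aCM), and its general
hyperplane section has Hilbert function $\min\{s,jn+1\}$ (see
\cite[Ch.~3]{EH}). Hence
\begin{equation}\label{cast}
\begin{aligned}
h^0(\OO_\Sigma(j))&=\tbinom{j+1}2n+j+1&&\text{for }0\le j\le w,\\
h^1(\OO_\Sigma(j))&=\textstyle\sum_{i>j}(s-1-in)_+&&\text{for }j\ge0 .
\end{aligned}
\end{equation}

\begin{rem}\label{scrolls}
For $0\le e\le n/2$ let $X=X_e:=\pp(\OO_{\pp^1}(e)\oplus\OO_{\pp^1}(n-e))$,
with tautological class $H$, fibre $F$ and directrix $E\sim H-(n-e)F$. Let
$\rho:X_e\to W_e\subseteq\pp^{n+1}$ be the map given by $|H|$. The following
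facts are standard (see \cite[V.2]{H} and \cite[Ch.~3]{EH}).
\begin{itemize}
\item[(i)] We have $H^2=n$, $HF=1$, $HE=e$ and $K_X\sim-2H+(n-2)F$. If
$e\ge1$ then $\rho$ is an isomorphism. If $e=0$ it contracts $E$ to the
vertex $P$ of the cone $W_0$. For $n\ge5$ every non-degenerate surface of
degree $n$ in $\pp^{n+1}$ is some $W_e$.
\item[(ii)] We have $\chi(aH+bF)=\binom{a+1}2n+(a+1)(b+1)$. The group
$H^2(aH+bF)$ vanishes if $a\ge-1$. The group $H^1(aH+bF)$ vanishes if $a=-1$,
and also if $a\ge0$ and $ae+b\ge-1$.
\item[(iii)] The complement of $E$ and of any one fibre is an affine plane.
It has coordinates $t,\xi$, with $t$ a coordinate on $\pp^1$, in which
$H^0(aH+bF)$ consists of the polynomials $\sum_{i=0}^a\xi^ip_i(t)$ with
$\deg p_i\le(a-i)(n-e)+ie+b$.
\item[(iv)] The surface $W=W_e$ is aCM and $H^2(\OO_W(j))=0$ for $j\ge-1$.
\end{itemize}
\end{rem}

\begin{lemma}\label{curves}
\begin{itemize}
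\item[(a)] Let $v\ge1$ and $e\ge1$. The Castelnuovo curves on $W_e$ are the
curves of class $(w+1)H-uF$. They exist if and only if $e(w+1)-u\ge0$, and
then the general one is smooth. If $e(w+1)-u>0$ the class is very ample.
\item[(b)] The image $\Sigma\subset W_0$ of a general member of
$|wH+(v+1)F|$ is a Castelnuovo curve. A general line of the ruling meets it
in $w$ smooth points other than $P$. It carries a Cartier divisor of degree
$v+1$ supported at $P$, and it is smooth if $v=0$.
\item[(c)] Let $v\ge1$ and let $\Sigma$ be any Castelnuovo curve on $W_e$,
$e\ge0$. There is a surjection $\rho_*\OO_X((w-1)H+(v-1)F)\to\omega_\Sigma$,
which induces isomorphisms
$$
H^0(X,(w-1+j)H+(v-1)F)\cong H^0(\omega_\Sigma(j))\quad\text{for } j\le1 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) A curve of degree $s$ meeting $F$ in $a$ points has genus
$\sum_{i=1}^{a-1}(s-1-in)$, by adjunction. As $v\ge1$, this equals $\pi$
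exactly when $a=w+1$. The class $(w+1)H-uF$ has degree $e(w+1)-u$ on $E$, and
this number is positive if $2e=n$. The rest follows from \cite[V.2.18]{H}.

(b) Let $0\le a<n$. On $X_0$ we have $(aF+iE)E<0$ for $i>0$, so a section of
$\OO_X(aF)$ on a punctured neighbourhood of $E$ has no pole along $E$. Hence
$\rho_*\OO_X(aF)$ is the reflexive sheaf of the Weil divisor $aF$. Moreover
$R^1\rho_*\OO_X(aF)=0$. Since $\Sigma\sim(w+1)H-uF$ on $W_0$, we get
$\chi(\OO_\Sigma)=1-\chi(X,uF-(w+1)H)=1-\pi$. The general member of
$|wH+(v+1)F|$ is smooth and irreducible, and it meets $E$ and a general $F$
transversally, in $v+1$ and $w$ points respectively. The other assertions
follow, the Cartier divisor being the part at $P$ of a general hyperplane
section through $P$.

(c) Use the sequence $0\to\omega_W\to\omega_W(\Sigma)\to\omega_\Sigma\to0$
and Remark \ref{scrolls}(iv). Here $K_W+\Sigma\sim(w-1)H+(v-1)F$, and on the
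cone the middle term is identified as in (b).
\end{proof}

Let $Y$ be a general hyperplane section of $\Sigma$ and let $\FF$ be a
torsion-free sheaf of rank one on $\Sigma$. The image of $H^0(\FF)$ in
$H^0(\FF|_Y)$ has dimension $b:=h^0(\FF)-h^0(\FF(-1))$. By the uniform
position principle, any $b$ points of $Y$ impose independent conditions on
$H^0(\FF)$. This gives the following form of Castelnuovo's lemma (compare
\cite[\S1]{CCD1}).

\begin{lemma}\label{growth}
If $b>0$ then $h^0(\FF(1))-h^0(\FF)\ge\min\{s,b+n\}$.
\end{lemma}

\begin{proof}
Take $\min\{s,b+n\}$ points of $Y$ and let $q$ be one of them. Split the
others into a group of at most $b-1$ points and a group of at most $n$ points.
Some section of $\FF$ vanishes on the first group and not at $q$, and some
linear form vanishes on the second group and not at $q$. Their product
separates $q$ from the other points.
\end{proof}

\section{Speciality of line bundles and maximal genus}

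In this section we express $G(r,d,s)$ in terms of line bundles on Castelnuovo
curves, and we draw the numerical consequences of Lemma \ref{growth}.

\begin{defn}
A \emph{pair} $(\Sigma,L)$ consists of a Castelnuovo curve $\Sigma$ and of a
line bundle $L$ of degree $\epsilon+1$ on it. For $j\ge1$ we set
\begin{align*}
\sigma_j(L)&:=h^1(L^{-1}(j))-h^1(\OO_\Sigma(j))\\
&\phantom{:}=\epsilon+1+h^0(L^{-1}(j))-h^0(\OO_\Sigma(j)),
\end{align*}
and $\sigma(L):=\sum_{j\ge1}\sigma_j(L)$. We denote by $\sigma_{\max}$ the
maximum of $\sigma(L)$ over all pairs (it exists by Proposition
\ref{dich} below).
\end{defn}

By \eqref{cast} we have $\sigma_j(L)\ge0$ for $j\ge w$. If $L=\OO_\Sigma(R)$
with $R$ an effective Cartier divisor, then
\begin{equation}\label{eff}
\sigma_j(L)=\epsilon+1-h_R(j)\ge0\quad\text{for every }j\ge1 .
\end{equation}
In particular $\sigma_{\max}\ge0$.

The computation in the next proof is the one in \cite{D} and \cite[\S3]{DF}.
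The idea of realizing a Hilbert function on the cone over $\Sigma$ comes from
\cite{CCD1} and \cite{CCD2}.

\begin{prop}\label{reduction}
We have $G(r,d,s)=\binom m2s+m(\epsilon+\pi)+\sigma_{\max}$. Every curve
attaining $G(r,d,s)$ is aCM, and it lies on a surface of degree $s$ and
sectional genus $\pi$.
\end{prop}

\begin{proof}
For a pair $(\Sigma,L)$ put
$\phi(i):=h^0(\OO_\Sigma(i))-h^0(L^{-1}(i-m))$. Since $m\ge w$,
Riemann--Roch gives
$$
d-\phi(i)=\begin{cases}
(m-i)s+\epsilon+\pi-h^1(\OO_\Sigma(i))&\text{ if }1\le i\le m,\\
h^1(L^{-1}(i-m))&\text{ if }i>m,
\end{cases}
$$
whence
\begin{equation}\label{sum}
\sum_{i\ge1}(d-\phi(i))=\binom m2s+m(\epsilon+\pi)+\sigma(L).
\end{equation}

We first show that \eqref{sum} is the genus of a curve satisfying our
conditions. Let $A$ be the homogeneous coordinate ring of $\Sigma$, let
$S=\operatorname{Proj}A[T]\subset\pp^r$ be the cone over $\Sigma$, and put
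$M:=\bigoplus_jH^0(L^{-1}(j))$. By \eqref{range} the bundles $L(m-1)$ and
$L(m)$ have degree greater than $2\pi$. So there are non-zero sections
$f_1\in H^0(L(m-1))$ and $f_0\in H^0(L(m))$ without common zeros.
Multiplication by $f:=f_0+f_1T$ embeds $M[T](-m)$ as an ideal of $A[T]$. Both
modules have depth $3$, so this ideal defines a one-dimensional aCM subscheme
$C\subset S$, with $h_C(i)-h_C(i-1)=\phi(i)$. Hence $C$ has degree $d$ and its
genus is \eqref{sum}.

Away from the vertex, $S$ is the total space of $\OO_\Sigma(1)$ and $C$ is
the divisor $f=0$, which is isomorphic to the open set $f_1\ne0$ of $\Sigma$.
As $C$ has no isolated or embedded points, it is integral. By B\'ezout's
theorem every hypersurface of degree $<s$ through $C$ contains $S$. Since a
surface of degree $s'$ is an intersection of hypersurfaces of degree $s'$,
the curve $C$ is non-degenerate and lies on no surface of degree $<s$.

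Conversely let $C$ attain $G(r,d,s)$. By the first part,
$$
p_a(C)\ge\binom m2s+m(\epsilon+\pi)\ge
\frac{d^2}{2s}+\frac d{2s}(2\pi-2-s)-\pi .
$$
We have $\pi\le s^2/(2n)$, so $d/s>s^3/n+\pi$ by \eqref{range}. Then Theorem
\ref{coarse}, with $p=\pi-1$, shows that $C$ lies on a surface $S$ of degree
$s$ whose general hyperplane section $\Sigma$ is a Castelnuovo curve. The
curve $\Sigma$ has at most $\pi<d$ singular points, so $C$ is not contained
in the singular locus of $S$. Hence the general hyperplane section $\Gamma$
of $C$ consists of smooth points of $\Sigma$, and
$L:=\OO_\Sigma(\Gamma)(-m)$ is a line bundle, of degree $\epsilon+1$. Since
$\Sigma$ is aCM we have $h_\Gamma=\phi$. Now
$p_a(C)\le\sum_{i\ge1}(d-h_\Gamma(i))$, with equality if and only if $C$ is
aCM (\cite{EH}, Remark 3.1.1 and Corollary 3.2). We conclude by \eqref{sum}.
\end{proof}

For a pair $(\Sigma,L)$ and for $j\ge1$ we put
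$$
c_j:=h^1(L^{-1}(j-1))-h^1(L^{-1}(j))=s-h^0(L^{-1}(j))+h^0(L^{-1}(j-1)).
$$
Then $0\le c_j\le s$, and
\begin{equation}\label{moments}
\sum_{j\ge1}c_j=\pi+\epsilon,\qquad
\sigma(L)=\sum_{j\ge1}(j-1)\big(c_j-(s-1-jn)_+\big).
\end{equation}
Lemma \ref{growth}, applied to $L^{-1}(j)$, can be read forwards or
backwards:
\begin{equation}\label{step}
\begin{aligned}
c_j<s\ &\Longrightarrow\ c_{j+1}\le(c_j-n)_+,\\
c_{j+1}>0\ &\Longrightarrow\ c_j\ge\min\{s,c_{j+1}+n\}.
\end{aligned}
\end{equation}

\begin{prop}\label{dich}
For every pair we have $\sigma(L)\le\sigma_0$. If moreover $v\ge1$,
$1\le k\le u$ and $\delta\le w-2$, then one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(L)\le\sigma_0-(w-1-\delta)$;
\item[(b)] $\delta\ge v$ and $\sigma(L)\le k\binom w2+\binom{\delta-v}2$;
\item[(c)] $c_{w-1}=v+k+n$, $c_w=v+k$, $c_j=0$ for $j>w$, and
$$h^0(L^{-1}(1))\ge u-k+2,$$
the last inequality being strict if $\delta=v$.
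\end{itemize}
\end{prop}

\begin{proof}
We use twice the following observation. Let $(c'_j)$ be a finitely supported
sequence with the same sum as $(c_j)$, and assume that $c_j<c'_j$ implies
$c_i\le c'_i$ for all $i>j$. Then $\sum_{i>j}c_i\le\sum_{i>j}c'_i$ for every
$j$, whence $\sum(j-1)c_j\le\sum(j-1)c'_j$.

Put $c'_j:=s-jn+k$ for $1\le j\le\delta$ and $c'_j:=(s-1-jn+k)_+$ for
$j>\delta$. This sequence has sum $\pi+\epsilon$, and if we substitute it in
the second formula of \eqref{moments} we get $\sigma_0$. If $c_j<c'_j$ then
$c_j\le s-1-jn+k<s$, so \eqref{step} gives $c_i\le(s-1-in+k)_+\le c'_i$ for
$i>j$. Hence $\sigma(L)\le\sigma_0$.

Now make the additional assumptions, and note that $c'_w=v+k\le n-1$.

Suppose first that $c_w<v+k$. Let $(c''_j)$ be obtained from $(c'_j)$ by
adding $1$ in position $\delta+1$ and subtracting $1$ in position $w$. By
\eqref{step} we have $c_i\le c''_i$ for all $i\ge w$. If $j<w$ and
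$c_j<c''_j$, then as before $c_i\le s-1-in+k\le c''_i$ for $j<i<w$. So the
observation applies to $(c''_j)$, and it gives (a).

Suppose now that $c_w\ge v+k$, and write $c_j=s-1-jn+k+\nu_j$ for
$1\le j\le w$. By the second line of \eqref{step} all the $\nu_j$ are
non-negative, and $\nu_{j+1}>0$ implies $\nu_j>0$. Since $\sum\nu_j\le\delta$,
it follows that $\nu_j=0$ for $j>\delta$. This gives the values of $c_{w-1}$
and $c_w$ stated in (c), and then $c_j=0$ for $j>w$. Thus
$$
\sum\nu_j=\delta,\qquad\sigma(L)=k\binom w2+\sum_{j\ge1}\sum_{i>j}\nu_i .
$$
The inner sums decrease strictly until they vanish. If $\nu_1\ge v+1$ the
first of them is at most $\delta-v-1$, and (b) holds. If $\nu_1=v=\delta$ they
all vanish, and (b) holds again. In the remaining cases (c) holds, because
$h^0(L^{-1}(1))=s-c_1=u-k+2+(v-\nu_1)$.
\end{proof}

\section{The correction term and the extremal line bundles}

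In this section we define the integer $\ell$ and we prove that
$\sigma_{\max}\ge\sigma_0-\ell$.

For integers $0\le x\le\delta$ and $e\ge1$ we set
$$
\lambda(x,e):=\binom\delta2-\binom{\delta-x}2-\sum_{j\ge1}(x-je)_+ .
$$
This function is concave in $x$ and non-decreasing in $e$. If $x$ is written
as a sum of non-negative integers $a_1,\dots,a_e$ differing by at most $1$,
then
\begin{equation}\label{turan}
\lambda(x,e)=x(\delta-x)+\sum_{i<i'}a_ia_{i'} .
\end{equation}

\begin{defn}\label{ell}
We say that $(r,d,s)$ is \emph{critical} if
$$
r\ge7,\qquad v\ge1,\qquad 1\le k\le u,\qquad \delta\le w-2 .
$$
If $(r,d,s)$ is not critical we put $\ell:=0$. If it is critical we set
$$
e_0:=\Big\lceil\frac u{w+1}\Big\rceil,\qquad\kappa:=e_0(w+1)-u,
$$
$$
x_1:=\min\{\delta,k\},\qquad x_2:=\min\{\delta,k-1+\kappa\},
$$
and we let $\ell$ be the least among those of the following numbers which are
defined:
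$$
\begin{array}{ll}
\ell_1:=w-1-\delta;&\\[2pt]
\ell_2:=\lambda(v,v),&\text{ if }\delta\ge v;\\[2pt]
\ell_3:=\lambda(\delta,e_0+1),&\text{ if }\delta\ge k-1;\\[2pt]
\ell_4:=\min\{\lambda(x_1,e_0),\lambda(x_2,e_0)\},
&\text{ if }\delta\ge k-1\text{ and }\kappa>0;\\[2pt]
\ell_4:=\max\{\lambda(x_1,e_0),\lambda(x_2,e_0)\},
&\text{ if }\delta\ge k-1\text{ and }\kappa=0 .
\end{array}
$$
\end{defn}

The first two numbers come from the cone, and the others from smooth scrolls.

\begin{prop}\label{oncone}
\begin{itemize}
\item[(a)] If $v=0$ or $k=0$, then $\sigma_{\max}\ge\sigma_0$.
\item[(b)] If $1\le k\le u$, then $\sigma_{\max}\ge\sigma_0-(w-1-\delta)$.
\item[(c)] If $1\le k\le u$ and $\delta\ge v\ge1$, then
$\sigma_{\max}\ge\sigma_0-\lambda(v,v)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma\subset W_0$ be as in Lemma \ref{curves}(b). Choose $k+1$ general
lines of the ruling. For $0\le a\le w$ let $R_a$ consist of the $kw$ points
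of $\Sigma\setminus\{P\}$ on the first $k$ lines, together with $a$ of the
points of $\Sigma\setminus\{P\}$ on the last one. On the forms of degree $j$
which vanish at $P$, the set $R_a$ imposes at most $kj+\min\{j,a\}$
conditions. We apply \eqref{eff} to a suitable $R$. Note that
$\epsilon=kw+\delta$ in all the cases considered.

(a) If $v=0$ take $R=P+R_\delta$. If $k=0$ take $R=R_{\delta+1}$, which lies
on a line. In both cases $h_R(j)\le1+kj+\min\{j,\delta\}$, and we conclude by
\eqref{sigma0}.

(b) Take $R=R_{\delta+1}$. Then $\sigma_j(L)\ge k(w-j)-1+(\delta+1-j)_+$, and
it is enough to sum over $1\le j\le w-1$.

(c) Take $R=D+R_{\delta-v}$, where $D$ is a Cartier divisor of degree $v+1$
supported at $P$. Then $h_R(j)\le v+1+kj+\min\{j,\delta-v\}$, whence
$\sigma_j(L)\ge k(w-j)+(\delta-v-j)_+$. The sum over $1\le j\le w$ is
$k\binom w2+\binom{\delta-v}2=\sigma_0-\lambda(v,v)$.
\end{proof}

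The next lemma will serve both for the examples and for the upper bound.

\begin{lemma}\label{formula}
Let $v\ge1$ and $1\le k\le u$. Let $\Sigma$ be a Castelnuovo curve on a
smooth scroll $X$, let $Z$ be an effective Cartier divisor of degree
$\delta+1-k$ on $\Sigma$, and put $L:=\OO_\Sigma(kF+Z)$. Then
$$
\sigma_j(L)=k(w-j)+h^1(X,\II_Z(jH-kF))\quad\text{for }1\le j\le w .
$$
\end{lemma}

\begin{proof}
The divisor $jH-kF-\Sigma$ has no sections. Its $H^1$ is dual to that of
$(w-1-j)H+(v+k-1)F$, which vanishes. Hence
$h^0(L^{-1}(j))=h^0(X,\II_Z(jH-kF))$. On the other hand $\II_Z(jH-kF)$ has no
$H^2$, and by \eqref{cast} its Euler characteristic is
$h^0(\OO_\Sigma(j))-k(j+1)-\deg Z$. Since $\epsilon+1=k(w+1)+\deg Z$, the
formula follows.
\end{proof}

Observe that for $k\le u$ and $0\le x\le\delta$ we have
\begin{equation}\label{lsum}
\sum_{j=1}^w\big(k(w-j)+(x-je)_++(\delta-x-j)_+\big)=\sigma_0-\lambda(x,e).
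\end{equation}

\begin{prop}\label{onscroll}
Let $v\ge1$.
\begin{itemize}
\item[(a)] If $k\ge u+1$, then $\sigma_{\max}\ge\sigma_0$.
\end{itemize}
Assume now that $1\le k\le u$, $\delta\ge k-1$ and $1\le e\le n/2$.
\begin{itemize}
\item[(b)] If $e(w+1)>u$ and
$\min\{\delta,k\}\le x\le\min\{\delta,\,k-1+e(w+1)-u\}$, then
$\sigma_{\max}\ge\sigma_0-\lambda(x,e)$.
\item[(c)] If $e(w+1)=u$, then
$$\sigma_{\max}\ge\sigma_0-\max\{\lambda(k-1,e),\lambda(\min\{\delta,k\},e)\}.$$
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{curves}(a) there is a smooth Castelnuovo curve $\Sigma$ on
$W_{\lfloor n/2\rfloor}$. Let $Z$ consist of $\delta$ points of $\Sigma$ on a
general fibre, and put $L:=\OO_\Sigma(H-(n-k)F+Z)$. This bundle has degree
$\epsilon+1$. For $1\le j\le w$ the space $H^0(X,(j-1)H+(n-k)F)$ has
dimension $h^0(\OO_\Sigma(j))-kj-1$ and restricts injectively to $\Sigma$.
The set $Z$ imposes on it at most $\min\{j,\delta\}$ conditions. Hence
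$\sigma_j(L)\ge\epsilon-kj-\min\{j,\delta\}$, and we conclude by
\eqref{sigma0}.

(b) Fix a point $q\in E$ and let $F'$ be the fibre through $q$. A general
member $\Sigma$ of the very ample system $|(w+1)H-uF|$ passing through $q$ is
smooth, irreducible and transversal to $E$ and $F'$. Let $Z_0$ consist of
$x-k+1$ points of $\Sigma\cap E$. If $x<\delta$ then $x\ge k$, and we choose
$Z_0$ containing $q$. Let $Z$ be the union of $Z_0$ and of $\delta-x$ points
of $\Sigma\cap F'$ other than $q$. Since $H^2(jH-kF-E)=0$, restriction to $E$
gives
$$
h^1(\II_{Z_0}(jH-kF))\ge h^1(\OO_{\pp^1}(je-x-1))=(x-je)_+ .
$$
On the sections of $jH-kF$ vanishing at $q$, the points of $Z\setminus Z_0$
impose at most $j$ conditions. Hence
$h^1(\II_Z(jH-kF))\ge(x-je)_++(\delta-x-j)_+$, and we conclude by Lemma
\ref{formula} and \eqref{lsum}.

(c) Let $\Sigma\subset W_e$ be a smooth Castelnuovo curve, and let $Z$
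consist of $z:=\delta+1-k$ points of $\Sigma$ on a general fibre. Put
$j_0:=\lfloor(k-1)/e\rfloor$. The set $Z$ imposes at most $j+1$ conditions on
$|jH-kF|$. It imposes at most $j$ conditions if $j\le j_0$, because then all
the sections vanish on $E$. Arguing as in (b) we get
$$
\sigma(L)\ge\sigma_0-\lambda(k-1,e)-(z-1-j_0)_+ .
$$
This is the assertion, since $\lambda(k,e)-\lambda(k-1,e)=z-1-j_0$ when
$z\ge1$.
\end{proof}

\begin{corol}\label{lower}
We have $\sigma_{\max}\ge\sigma_0-\ell$.
\end{corol}

\begin{proof}
If $(r,d,s)$ is critical then $n\ge5$, $w\ge2$ and $u\le n-2$, whence
$e_0+1\le\lfloor n/3\rfloor+1\le n/2$. So Proposition \ref{oncone} accounts
for $\ell_1$ and $\ell_2$, and Proposition \ref{onscroll} accounts for
$\ell_3$ and $\ell_4$.

Assume that $(r,d,s)$ is not critical. If $v=0$, or $k=0$, or $k\ge u+1$, or
$\delta=w-1$, the same two propositions give $\sigma_{\max}\ge\sigma_0$.
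Otherwise $n\in\{3,4\}$, $w\ge2$ and $1\le k\le u\le2$. If $\delta\ge k-1$ we
can apply Proposition \ref{onscroll}(b) with $e=1$ and $x=\delta$, and
$\lambda(\delta,1)=0$. We are left with $n=4$, $v=1$, $k=2$, $\delta=0$. In
this case let $\Sigma\subset\pp^5$ be the Veronese image of a smooth plane
curve of degree $2w+1$; it has degree $4w+2=s$ and genus $w(2w-1)=\pi$. The
image $R$ of a line section has degree $2w+1=\epsilon+1$ and lies on a conic.
Hence $h_R(j)\le2j+1$, and
$\sigma(\OO_\Sigma(R))\ge2\binom w2=\sigma_0$.
\end{proof}

\section{Line bundles of minimal growth}

In this section we prove the opposite inequality. We assume throughout that
$(r,d,s)$ is critical and that $(\Sigma,L)$ is as in Proposition
\ref{dich}(c). We put
$$
N:=\omega_\Sigma\otimes L(1-w),\qquad b:=v+k,\qquad V:=H^0(L^{-1}(1)).
$$
Then $2\le b\le n-1$ and $\dim V\ge u-k+2\ge2$. By duality,
\begin{equation}\label{minimal}
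h^0(N(-1))=0,\qquad h^0(N)=b,\qquad h^0(N(1))=2b+n .
\end{equation}

We need an elementary fact.

\begin{lemma}\label{prog}
Let $t$ be an endomorphism of a vector space, and let $U$ be a subspace of
finite dimension $a\ge1$ containing no eigenvector of $t$. If
$\dim(U+tU)\le a+1$, then $U$ has a basis of the form $g,tg,\dots,t^{a-1}g$.
\end{lemma}

\begin{proof}
Put $U_i:=\{g\mid g,tg,\dots,t^ig\in U\}$. The map $t^{i+1}$ embeds
$U_i/U_{i+1}$ in $(U+tU)/U$, so there is a non-zero $g\in U_{a-1}$. If
$g,\dots,t^{a-1}g$ were dependent, their span would be $t$-invariant and
would contain an eigenvector.
\end{proof}

The next lemma is classical for $s\ge2n+3$, but we need it also for
$s=2n+2$. Its proof is that of Vosper's theorem for codes (compare
\cite{MZ}).

\begin{lemma}\label{surface}
The curve $\Sigma$ lies on some $W_e$.
\end{lemma}

\begin{proof}
Let $Y\subset\pp^n$ be a general hyperplane section of $\Sigma$, and let
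$Y'\subseteq Y$ be the complement of any $b-2$ points. Since $w\ge2$ and
$v\ge1$ we have $s\ge2n+2$, so $Y'$ has at least $n+5$ points. By uniform
position the sections of $N$ vanishing on $Y\setminus Y'$ form a pencil, and
each non-zero member of it vanishes at no more than one point of $Y'$. Choose
a basis $g_0,g_1$ of the pencil with $g_0$ nowhere zero on $Y'$. Then
$t:=g_1/g_0$ takes distinct values on $Y'$.

Let $U\subset\CC^{Y'}$ be the space of linear forms; it has dimension $n+1$.
By \eqref{minimal} and uniform position, the sections of $N(1)$ vanishing on
$Y\setminus Y'$ cut on $Y'$ a space of dimension $n+2$. This space contains
$g_0U+g_1U$, so $\dim(U+tU)\le n+2$. An eigenvector of multiplication by $t$
is supported at a single point, hence it is not in $U$. By Lemma \ref{prog}
the set $Y'$ lies on a rational normal curve.

Such a curve is determined by $n+3$ of its points. Changing $Y'$ one point at
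a time, we see that the whole of $Y$ lies on it. Since $s>2n$, this curve is
the intersection of the quadrics through $Y$. These quadrics lift to quadrics
through $\Sigma$, because $\Sigma$ is aCM. So the base locus of the quadrics
through $\Sigma$ has a rational normal curve as general hyperplane section,
and $\Sigma$ lies on a surface of degree $n$. As $n\ge5$, this surface is
some $W_e$.
\end{proof}

From now on $X=X_e$, and $\St\subset X$ is the proper transform of $\Sigma$.
By Lemma \ref{curves}(c) we may regard the sections of $N$ as rational
sections of $L((v-1)F)$ on $\St$. The count in the following proof is a
linear version of the estimate for sums of planar sets lying on two parallel
lines (see \cite{GS}).

\begin{prop}\label{ruling}
There is a rational section $\beta$ of $L(-kF)$ on $\St$ such that
$$H^0(N)=\beta\cdot H^0(X,(b-1)F).$$
For every $\mu\in V$ the product $\mu\beta$ is the restriction of a section
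$\theta_\mu\in H^0(X,H-kF)$. In particular $k\le n-e$.
\end{prop}

\begin{proof}
Fix a non-zero $\mu\in V$. By Lemma \ref{curves}(c) the subspace
$\mu H^0(N)$ of $H^0(\omega_\Sigma(2-w))$ is identified with a subspace
$B\subseteq H^0(X,H+(v-1)F)$ of dimension $b$. Put $A:=H^0(X,H)$. Since
$3-w\le1$, the same lemma shows that the product $AB$, computed on $X$,
embeds in $\mu H^0(N(1))$. Hence
\begin{equation}\label{AB}
\dim AB\le2b+n .
\end{equation}

We use the coordinates of Remark \ref{scrolls}(iii), and we write $P_a$ for
the space of polynomials in $t$ of degree $\le a$. Then
$A=P_{n-e}\oplus\xi P_e$ and $B\subset\CC[t]\oplus\xi\,\CC[t]$. Filter $B$
and $AB$ by the degree in $\xi$, and denote the graded pieces by $B_0,B_1$
and $Q_0,Q_1,Q_2$. They are subspaces of $\CC[t]$, and
$$
P_{n-e}B_i\subseteq Q_i,\qquad P_eB_i\subseteq Q_{i+1}.
$$
Recall that $\dim P_aU\ge\dim U+a$ for every non-zero $U\subset\CC[t]$ of
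finite dimension.

Suppose that $b_0:=\dim B_0$ and $b_1:=\dim B_1$ are both positive. Then
\begin{align*}
\dim AB&\ge(b_0+n-e)+\max\{b_1+n-e,\,b_0+e\}+(b_1+e)\\
&\ge\tfrac32(b+n),
\end{align*}
which contradicts \eqref{AB} because $b<n$.

So only one $B_i$ is non-zero, and it has dimension $b$. Then
$\dim Q_i\ge b+n-e$ and $\dim Q_{i+1}\ge b+e$. By \eqref{AB} these are
equalities, and the third piece of $AB$ is zero. From
$\dim P_{n-e}B_i=b+n-e$ we get $\dim P_1B_i\le b+1$. By Lemma \ref{prog} the
space $B_i$ has a basis $g,tg,\dots,t^{b-1}g$. Let $g_0,\dots,g_{b-1}$ be the
basis of $B$ with these leading coefficients. If $i=0$ we have
$g_{l+1}=tg_l$. The same is true if $i=1$, because $g_{l+1}-tg_l\in Q_0=0$.

Thus $B=\theta_\mu\cdot H^0(X,(b-1)F)$ for a rational section $\theta_\mu$ of
$H-kF$. This section is regular, since $|(b-1)F|$ has no base points, and its
existence gives $k\le n-e$. Put $\beta:=\theta_\mu/\mu$ on $\St$. The
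equality $H^0(N)=\beta\cdot H^0(X,(b-1)F)$ determines $\beta$ up to a
constant, so the same $\beta$ works for every $\mu$.
\end{proof}

\subsection{The cone}

Here it is essential that $L$ is locally free at the vertex.

\begin{prop}\label{nocone}
We have $e\ge1$.
\end{prop}

\begin{proof}
Assume that $e=0$. Let $y\in H^0(\OO_X(E))$ be an equation of $E$, let
$t_0,t_1$ be a basis of $H^0(F)$, and let $f(t_0,t_1)$ be the binary form
which defines the scheme $\St\cap E$ on $E\cong\pp^1$. Since
$\St E=s-n\,\St F\equiv v+1\pmod n$ and $v+1<n$, we have $\deg f\ge v+1$.

We claim that $\beta':=\beta/y$ is a regular section of $L(-kF-E)$ on $\St$.
Away from $E$ this follows from Proposition \ref{ruling}, as $|(b-1)F|$ has
no base points. Trivialize $L$ and $\OO(1)$ near $P$. By Lemma
\ref{curves}(c) the sections $\beta t_0^{b-1-l}t_1^l$ of $N$, for
$0\le l\le b-1$, lift to sections $\beta_l$ of $\OO_X((v-1)F)$ on a
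neighbourhood of $E$. The section $t_1\beta_l-t_0\beta_{l+1}$ of $\OO_X(vF)$
vanishes on $\St$. So its restriction to $E$ is a form of degree $v$
divisible by $f$, that is zero. It follows that $\beta_0|_E$, which has
degree $v-1$, is divisible by $t_0^{b-1}$. Since $b-1\ge v$, all the
$\beta_l$ vanish on $E$. Hence the products of $\beta'$ with the forms of
degree $b-1$ are regular, and the claim follows.

As $(H-kF)E<0$, we can write $\theta_\mu=y\,h_\mu$, where
$h_\mu\in H^0((n-k)F)$ is a binary form of degree $n-k$. We have
$h_\mu=\mu\beta'$ on $\St$, so the map $\mu\mapsto h_\mu$ is linear and
injective. Let $V_0\subseteq V$ be the space of sections vanishing at $P$. It
has codimension at most $1$, because $L$ is invertible, whence
\begin{equation}\label{V0}
\dim V_0\ge u-k+1\ge1 .
\end{equation}
If $\mu\in V_0$, its pull-back vanishes on the scheme $\St\cap E$, and so $f$
divides $h_\mu$. Hence $\deg f\le n-k$, which forces $\deg f=v+1$ and
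$\St F=w$. The forms of degree $n-k$ divisible by $f$ make up a space of
dimension $u-k+1$. Therefore $\dim V=u-k+2$, and there is a section
$\mu_0\in V$ which does not vanish at $P$.

By Proposition \ref{dich}(c) it follows that $\delta\ne v$. But the degree of
$L(-kF-E)$ on $\St$ is $\epsilon+1-kw-(v+1)=\delta-v$, so $\beta'$ vanishes
at some point. Let $\tau$ be the linear form in $t_0,t_1$ which defines the
fibre through that point. Then $\tau$ divides $h_\mu$ for every $\mu\in V$.
For $\mu\in V_0$ we have on $\St$, near $E$,
$$
\frac{h_\mu}\tau=\frac\mu{\mu_0}\cdot\frac{h_{\mu_0}}\tau ,
$$
and $\mu/\mu_0$ is a regular function vanishing on the scheme $\St\cap E$.
Hence $f$ divides $h_\mu/\tau$. This gives $\dim V_0\le u-k$, against
\eqref{V0}.
\end{proof}

\subsection{Smooth scrolls}

Now $\Sigma=\St$, and $\beta$ is a regular section of $L(-kF)$, since
$|(b-1)F|$ has no base points. Let $Z$ be its divisor of zeros. Then
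$L=\OO_\Sigma(kF+Z)$ and $z:=\deg Z=\delta+1-k$. In particular
$\delta\ge k-1$, so that $\ell_3$ and $\ell_4$ are defined. We bound the
cohomology of $Z$ by removing the directrix, as in the Horace method
\cite{Hi}.

\begin{lemma}\label{horace}
Let $a$ be the length of $Z\cap E$. Then:
\begin{itemize}
\item[(a)] $\sigma(L)\le\sigma_0-\lambda(k-1+a,e)$;
\item[(b)] if $a=0$, $z\ge1$ and $2e<n$, then also
$\sigma(L)\le\sigma_0-\lambda(k,e)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sigma_j(L)=0$ for $j\ge w$, since $c_j=0$ for $j>w$. By Lemma
\ref{formula} and \eqref{lsum} it is enough to prove, for $j\ge1$, that
\begin{equation}\label{goal}
h^1(\II_Z(jH-kF))\le(x-je)_++(\delta-x-j)_+,
\end{equation}
with $x=k-1+a$ in case (a) and $x=k$ in case (b).

(a) Let $Z'$ be the residual scheme of $Z$ with respect to $E$. It has length
$z-a=\delta-x$, and there is an exact sequence
$$
0\to\II_{Z'}(D)\to\II_Z(jH-kF)\to\OO_{\pp^1}(je-k-a)\to0,
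$$
where $D:=(j-1)H+(n-e-k)F$. The last term has $h^1=(x-je)_+$. Since
$n-e-k\ge0$ we have $H^1(D)=0$, and $|(n-e-k)F|$ has a member disjoint from
$Z'$. So $Z'$ imposes on $|D|$ at least as many conditions as on the forms of
degree $j-1$, that is at least $\min\{\delta-x,j\}$. Hence the first term has
$h^1\le(\delta-x-j)_+$.

(b) If $je<k$, then \eqref{goal} follows from (a), because
$$(k-1-je)+(z-j)_+\le(k-je)+(z-1-j)_+ .$$
Let $je\ge k$, so that $H^1(jH-kF)=0$. The scheme $Z$ lies in an affine plane
as in Remark \ref{scrolls}(iii). For $0\le i\le j$ we have
$$(j-i)(n-e)+ie-k=(j-i)(n-2e)+je-k\ge j-i .$$
Thus $H^0(jH-kF)$ contains all the polynomials of degree $\le j$ in $t,\xi$.
So $Z$ imposes on it at least $\min\{z,j+1\}$ conditions, which is
\eqref{goal}.
\end{proof}

\begin{prop}\label{upper}
We have $\sigma(L)\le\sigma_0-\min\{\ell_3,\ell_4\}$.
\end{prop}

\begin{proof}
If $2e=n$ the directrix moves in a pencil, and when $z\ge1$ we choose it
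through a point of $Z$. In any case $a\le\Sigma E=e(w+1)-u$, and in
particular $e\ge e_0$. Put $x:=k$ if $a=0$ and $z\ge1$, and $x:=k-1+a$
otherwise. Then $x_1\le x\le\delta$, and Lemma \ref{horace} gives
$$\sigma_0-\sigma(L)\ge\lambda(x,e).$$

If $e=e_0$ and $\kappa>0$, then $x_1\le x\le x_2$, and
$\lambda(x,e_0)\ge\ell_4$ by concavity.

If $e=e_0$ and $\kappa=0$, then $a=0$, $x=x_1$ and $x_2=k-1$. By Lemma
\ref{horace}(a) we have also $\sigma_0-\sigma(L)\ge\lambda(x_2,e_0)$, whence
$\sigma_0-\sigma(L)\ge\ell_4$.

Finally let $e>e_0$. Then $\lambda(x,e)\ge\lambda(x,e_0+1)$, and we may
assume that this last number is smaller than $\ell_3=\lambda(\delta,e_0+1)$.
By concavity, for every $0\le x'\le x$ we have
$$\lambda(x,e_0+1)\ge\lambda(x',e_0+1)\ge\lambda(x',e_0).$$
Taking $x'=x_1$ and $x'=k-1$ we get $\lambda(x,e_0+1)\ge\ell_4$, whether
$\kappa$ is zero or not.
\end{proof}

\section{The maximal genus}

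In this section we state the main result and we compare it with the bound
$G_0$.

\begin{thm}\label{main}
Let $r\ge3$ and $s\ge r$, and let $d$ satisfy \eqref{range}. With the notation
of Section \ref{prel} and of Definition \ref{ell}, the maximal arithmetic
genus of an integral non-degenerate curve of degree $d$ in $\pp^r$, lying on
no surface of degree less than $s$, is
$$
G(r,d,s)=\binom m2s+m(\epsilon+\pi)+k\binom w2+\binom\delta2+w(k-u-1)_+-\ell .
$$
In other words $G(r,d,s)=G_0(r,d,s)-\ell$. The curves attaining this maximum
are aCM, and they lie on surfaces of degree $s$ whose general hyperplane
section is a Castelnuovo curve.
\end{thm}

\begin{proof}
By Proposition \ref{reduction} and Corollary \ref{lower} it remains to show
that $\sigma(L)\le\sigma_0-\ell$ for every pair. If $(r,d,s)$ is not
critical, this is the first assertion of Proposition \ref{dich}. If it is
critical, case (a) of that proposition gives $\sigma(L)\le\sigma_0-\ell_1$,
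case (b) gives $\sigma(L)\le\sigma_0-\ell_2$, and case (c) is settled by
Proposition \ref{upper}.
\end{proof}

\begin{corol}\label{sharp}
We have $G(r,d,s)=G_0(r,d,s)$ if and only if either $(r,d,s)$ is not critical
or one of the following holds:
\begin{itemize}
\item[(i)] $\delta=v=1$;
\item[(ii)] $k-1\le\delta\le1$;
\item[(iii)] $k-1\le\delta\le k+w-u$.
\end{itemize}
In particular $G_0$ is always attained if $r\le6$ or $s\le2r-3$.
\end{corol}

\begin{proof}
Let $(r,d,s)$ be critical, so that $\ell_1>0$. By \eqref{turan} we have
$\lambda(x,e)=0$ exactly when $x=0$, or $x=\delta=1$, or $x=\delta$ and
$e=1$. So $\ell_2=0$ means (i), and $\ell_3=0$ means (ii). If
$\delta\ge\max\{2,k-1\}$, then $\ell_4=0$ if and only if $e_0=1$ and
$x_2=\delta$, and this is (iii). Finally, if $s\le2r-3$ then $w=1$ or $v=0$,
so that $(r,d,s)$ is not critical.
\end{proof}

\begin{corol}\label{fails}
Let $r\ge7$, $w\ge2$ and $s=w(r-2)+2$. If $d$ satisfies \eqref{range} and
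$d\equiv2w+1\pmod s$, then $G(r,d,s)=G_0(r,d,s)-(w-1)$.
\end{corol}

\begin{proof}
Here $v=1$, $k=2$ and $\delta=0$. The triple is critical, and only $\ell_1$
is defined.
\end{proof}

\begin{ex}
The first case of Corollary \ref{fails} is $r=7$, $s=12$, $d=12m+5$. The
Castelnuovo curves are the canonical curves of genus $7$ in $\pp^6$. The
bundle $L$ has degree $5$, and $\sigma(L)=h^0(L)-1$. Since $\sigma_0=2$, the
bound $G_0$ asks for $h^0(L)=3$, whereas the maximum is $h^0(L)=2$. Thus
$$G(7,12m+5,12)=6m^2+5m+1=G_0(7,12m+5,12)-1 .$$
In the analogous case $r=6$, $s=10$ the genus of $\Sigma$ is $6$, and plane
quintics provide the required line bundle.
\end{ex}

\begin{ex}
Let $r=9$ and $s=37$, so that $w=5$, $v=1$, $u=5$ and $e_0=\kappa=1$. The
critical triples are those with $\epsilon=5k+\delta$, $1\le k\le5$ and
$0\le\delta\le3$. The values of $\ell$ are:
$$
\begin{array}{c|ccccc}
&k=1&k=2&k=3&k=4&k=5\\ \hline
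\delta=0&0&4&4&4&4\\
\delta=1&0&0&0&0&0\\
\delta=2&1&0&0&1&1\\
\delta=3&1&1&0&0&1
\end{array}
$$
\end{ex}

\begin{rem}
Lemma \ref{growth} alone cannot detect the correction. Indeed, in the critical
case, take $R=\{P\}\cup R_\delta$ in the proof of Proposition \ref{oncone}.
Then $h_R(j)\le1+kj+\min\{j,\delta\}$, so the ideal sheaf of $R$ in $\Sigma$,
used in place of $L^{-1}$, reaches $\sigma_0$. But $\Sigma$ is singular at
$P$ and this sheaf is not invertible there. The subscheme of the cone over
$\Sigma$ which it defines, as in Proposition \ref{reduction}, contains the
line over $P$ and is not integral.
\end{rem}

\begin{rem}
Under longer flag conditions the correction is no longer confined to the
constant term. By the main theorem of \cite{D}, for $s_1\gg s_2\gg s_3$ the
maximal genus of a curve of degree $s_1$ in $\pp^{r+1}$, lying on no surface
of degree $<s_2$ and on no threefold of degree $<s_3$, is
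$$
\frac{s_1^2}{2s_2}+\frac{s_1}{2s_2}\big(2G(r,s_2,s_3)-2-s_2\big)
$$
up to a term bounded independently of $s_1$. So Theorem \ref{main} determines
the coefficient of $s_1$, which is smaller by $\ell/s_2$ than the one
predicted by $G_0$.
\end{rem}

\end{document}
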